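\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{existence}{Theorem~\ref*{thm:existence}}
\newtheorem*{connectedness}{Theorem~\ref*{thm:connected}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\quat}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\orbit}{\mathcal{O}}
\newcommand{\frames}{\F^{\quat^d,N}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\blam}{\boldsymbol{\lambda}}

\title{Admissibility and Quaternionic Frame Homotopy by Plane Rotations}
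\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Which frame spectra and frame vector norms can occur together for a quaternionic frame? Can two frames that share these data be deformed into each other without changing the data? Needham and Shonkwiler settled both questions using Kostant's convexity theorem and Mare's connectedness theorem for isoparametric submanifolds. We prove both of their results, for all spectra and norms, by one short argument that rotates two frame vectors at a time. We relax the norm equations to inequalities, show that the relaxed space is connected by maximizing a function on it, and then tighten the inequalities without losing connectedness. The same argument works for complex frames.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\mathbb{K}$ be the real numbers, the complex numbers, or the quaternions $\quat$, and let $N \geq d \geq 1$. A \emph{frame} is a list of vectors $f_1, \dots, f_N$ spanning $\mathbb{K}^d$, which we record as the matrix $F = [f_1 | \dots | f_N]$. Its \emph{frame operator} is $FF^\ast$, and the eigenvalues of this operator form its \emph{frame spectrum}. When a signal $v$ is encoded by the measurements $F^\ast v$, the frame spectrum controls how stably $v$ can be recovered, while $\|f_i\|^2$ is the power given to the $i$th measurement.

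For lists $\blam = (\lambda_1, \dots, \lambda_d)$ and $\br = (r_1, \dots, r_N)$ of positive numbers, write $\F^{\mathbb{K}^d,N}_{\blam}(\br)$ for the space of frames with frame spectrum $\blam$ and $\|f_i\|^2 = r_i$ for all $i$. There are two basic questions about this space:
\begin{enumerate}
	\item For which $\blam$ and $\br$ does it contain a frame?
	\item Can any two of its frames be joined by a path inside it?
\end{enumerate}

Over $\R$ and $\mathbb{C}$, the answer to Question 1 is the criterion of Casazza and Leon~\cite{CL}, a form of the Schur--Horn theorem~\cite{Schur,Horn}. Question 2 for constant $\blam$ and $\br$ is Larson's frame homotopy problem, which Cahill, Mixon, and Strawn~\cite{CMS} solved over these two fields using eigensteps. Needham and Shonkwiler~\cite{NScomplex} treated all complex frames by means of Atiyah's theorem on the fibers of momentum maps~\cite{Atiyah}. The corresponding statement about unitary matrices is due to Markus and Tam; see~\cite[Lemma~2.1]{Tam}. Recent work on real frames and on higher homotopy groups uses geometric invariant theory~\cite{CNS} or Kirwan's Morse theory~\cite{Mare26}.

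For quaternionic frames, Needham and Shonkwiler~\cite{NS} answered the two questions as follows.

\begin{thm}\label{thm:existence}
	Suppose $\lambda_1 \geq \dots \geq \lambda_d > 0$ and $r_1 \geq \dots \geq r_N > 0$. Then $\frames_{\blam}(\br) \neq \emptyset$ exactly when
	\begin{equation}\label{eq:total}
		r_1 + \dots + r_N = \lambda_1 + \dots + \lambda_d
	\end{equation}
	and
	\begin{equation}\label{eq:partial}
		r_1 + \dots + r_k \leq \lambda_1 + \dots + \lambda_k \qquad (1 \leq k \leq d).
	\end{equation}
\end{thm}

\begin{thm}\label{thm:connected}
	Every space $\frames_{\blam}(\br)$ is path-connected.
\end{thm}

Throughout, the empty set counts as connected and path-connected. As in~\cite{NS}, we call $\br$ \emph{$\blam$-admissible} if \eqref{eq:total} and \eqref{eq:partial} hold once both lists are sorted.

The proofs in~\cite{NS} identify a space of Gram matrices with an adjoint orbit and then apply two general results. Theorem~\ref{thm:existence} comes from Kostant's convexity theorem~\cite{Kostant}. Theorem~\ref{thm:connected} comes from Mare's connectedness theorem for isoparametric submanifolds~\cite{Mare05}, which in turn rests on a Morse stratification by a degenerate function. We know of no other proof of Theorem~\ref{thm:connected} in the literature.

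The purpose of this paper is to prove both theorems directly. We measure how far a frame is from having the required norms by its \emph{excesses}
\[
	e_k(F) = \sum_{i=1}^k \left(\|f_i\|^2 - r_i\right),
\]
and begin by asking only that every excess be non-negative. The resulting space is connected, because on each component the total excess is maximized at a frame with orthogonal columns of non-increasing length, and those frames form a connected set. We then impose upper bounds $e_k \leq t_k$. Rotating columns $k$ and $k+1$ shows that $t_k$ can be lowered to the average of its two neighbors without emptying or disconnecting the space. Repeated averaging drives all the bounds to zero. Besides basic linear algebra and point-set topology, we use only the standard fact that a connected real algebraic set is path-connected, which is also the last step in~\cite{NS}.

The rotations themselves are classical. Using them to make columns orthogonal is Jacobi's method in the one-sided form of Hestenes~\cite{Hestenes}, and Wildberger~\cite{Wildberger} applied Jacobi's method to Kostant's theorem. Using them to even out a diagonal is the matrix form of the transfers of Hardy, Littlewood, and P\'olya~\cite{HLP}, familiar from constructive proofs of Horn's theorem such as~\cite{ChanLi}. Lemma~\ref{lem:two}(b) is a two-dimensional quaternionic version of the observation behind Hausdorff's proof that numerical ranges are convex~\cite{Hausdorff}. What we add is the relaxation and tightening, which turns these two-dimensional facts into connectedness of the whole frame space.

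\section{Quaternions and Quaternionic Frames}\label{sec:background}

\subsection{Quaternions}

Elements of $\quat^m$ are columns, with scalars acting on the right. We write $A^\ast$ for the conjugate transpose of $A$, put $\|v\|^2 = v^\ast v$, and call $v$ and $w$ orthogonal if $v^\ast w = 0$. The $m \times m$ matrices with orthonormal columns form a compact, path-connected group $\Sp(m)$, in which $U^{-1} = U^\ast$. In particular, $\Sp(1)$ is the $3$-sphere of unit quaternions.

The spectral theorem holds over $\quat$~\cite{Rodman,Zhang}: if $S = S^\ast \in \quat^{d \times d}$, then $\quat^d$ has an orthonormal basis $v_1, \dots, v_d$ with $Sv_a = v_a\lambda_a$ and $\lambda_a \in \R$. Distinct eigenspaces are orthogonal, and the \emph{spectrum} $(\lambda_1, \dots, \lambda_d)$ is unique up to order.

\subsection{Quaternionic Frames}

Permuting the columns of $F$ does not change $FF^\ast$, so we assume from now on that $\br$, like $\blam$, is non-increasing. Fix any Hermitian matrix $S$ with spectrum $\blam$, and set
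\[
	\F_S = \{F \in \quat^{d \times N} : FF^\ast = S\}, \qquad
	\F_S(\br) = \{F \in \F_S : \|f_i\|^2 = r_i \text{ for all } i\}.
\]
Since $S$ is invertible, every element of $\F_S$ is a frame. The Hermitian matrices with spectrum $\blam$ are the matrices $VSV^\ast$ with $V \in \Sp(d)$, and multiplication by $V$ preserves norms. Hence
\begin{equation}\label{eq:reduction}
	\frames_{\blam}(\br) = \{VF : V \in \Sp(d),\ F \in \F_S(\br)\},
\end{equation}
and it is enough to study $\F_S(\br)$. For $F \in \F_S$, expanding in an orthonormal eigenbasis of $S$ gives
\begin{equation}\label{eq:trace}
	\sum_i \|f_i\|^2 = \sum_{i,a} |v_a^\ast f_i|^2 = \sum_a v_a^\ast S v_a = \sum_a \lambda_a.
\end{equation}
Thus the closed set $\F_S$ is bounded, and so compact.

\section{Plane Rotations and Excess}\label{sec:rotations}

\subsection{Rotating Two Columns}

Write $n_i(F) = \|f_i\|^2$. For $i < j$, let $G_{ij} \subset \Sp(N)$ be the copy of $\Sp(2)$ in coordinates $i$ and $j$. It acts on $\F_S$ by right multiplication. This action changes only columns $i$ and $j$, so by \eqref{eq:trace} it preserves $n_i + n_j$.

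\begin{lem}\label{lem:two}
	Let $\orbit \subset \F_S$ be an orbit of $G_{ij}$.
	\begin{enumerate}
		\item[(a)] If $F$ maximizes $n_i$ on $\orbit$, then $f_i^\ast f_j = 0$ and $\|f_i\| \geq \|f_j\|$.
		\item[(b)] For every interval $I \subset \R$, the set $\orbit \cap n_i^{-1}(I)$ is connected.
	\end{enumerate}
\end{lem}

\begin{proof}
	For $\theta \in \R$ and $p,q,u \in \Sp(1)$, put
	\[
		g(\theta,p,q,u) =
		\begin{bmatrix} p & 0 \\ 0 & q \end{bmatrix}
		\begin{bmatrix} \cos\theta & -\sin\theta \\ \sin\theta & \cos\theta \end{bmatrix}
		\begin{bmatrix} 1 & 0 \\ 0 & u \end{bmatrix}.
	\]
	Every $U \in \Sp(2)$ has this form with $0 \leq \theta \leq \pi/2$. Indeed, its first column is $(p\cos\theta, q\sin\theta)^T$ for some such $\theta,p,q$. Then $g(\theta,p,q,1)^{-1}U \in \Sp(2)$ has first column $(1,0)^T$, so it equals $\diag(1,u)$ for some $u \in \Sp(1)$.

	Regard $g = g(\theta,p,q,u)$ as an element of $G_{ij}$. The $i$th column of $Fg$ is $f_i p \cos\theta + f_j q \sin\theta$, so
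	\begin{equation}\label{eq:norm}
		n_i(Fg) = \|f_i\|^2 \cos^2\theta + \|f_j\|^2 \sin^2\theta + \Re\left(\overline{p}\, f_i^\ast f_j\, q\right) \sin 2\theta.
	\end{equation}

	(a) For all $p$ and $q$, the right side of \eqref{eq:norm} is maximal at $\theta = 0$. Differentiating there gives $\Re(\overline{p}\, f_i^\ast f_j\, q) = 0$ for all $p$ and $q$, so $f_i^\ast f_j = 0$. Taking $\theta = \pi/2$ gives $\|f_i\| \geq \|f_j\|$.

	(b) Choose $F$ maximizing $n_i$ on the compact set $\orbit$. By (a), the last term of \eqref{eq:norm} vanishes, so $n_i(Fg)$ depends only on $\theta$ and is monotone on $[0,\pi/2]$. Therefore $\orbit \cap n_i^{-1}(I)$ is a continuous image of $J \times \Sp(1)^3$ for some interval $J \subset [0,\pi/2]$, possibly empty.
\end{proof}

\subsection{Frames with Non-Negative Excess}

For the rest of this section, assume \eqref{eq:total}. The excesses $e_k = \sum_{i \leq k} (n_i - r_i)$ then satisfy $e_0 = e_N = 0$ on $\F_S$, and $\F_S(\br)$ is the set where all of them vanish. Consider the larger compact set
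\[
	Y = \{F \in \F_S : e_k(F) \geq 0 \text{ for } 0 \leq k \leq N\}.
\]

\begin{prop}\label{prop:relaxed}
	The set $Y$ is connected. It is non-empty if and only if \eqref{eq:partial} holds.
\end{prop}

\begin{proof}
	Let $\E \subset \F_S$ consist of the frames
	\[
		\left[\, v_1\sqrt{\lambda_1} \,\middle|\, \cdots \,\middle|\, v_d\sqrt{\lambda_d} \,\middle|\, 0 \,\middle|\, \cdots \,\middle|\, 0 \,\right]
	\]
	in which the $v_a$ are orthonormal and $Sv_a = v_a\lambda_a$. Such a frame amounts to a choice of orthonormal basis in each eigenspace of $S$. So $\E$ is homeomorphic to a product of groups $\Sp(m)$, and is non-empty and connected. On $\E$, the excess $e_k$ equals $\sum_{i \leq k}(\lambda_i - r_i)$ for $k \leq d$, and $\sum_{i > k} r_i \geq 0$ for $k > d$. Hence $\E \subset Y$ if \eqref{eq:partial} holds, and $\E \cap Y = \emptyset$ otherwise. Both claims will follow once we show that every component $C$ of $Y$ meets $\E$.

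	Let $F$ maximize $\sum_k e_k$ on the compact set $C$. Fix $i < j$. The set
	\[
		Z = \{F' \in FG_{ij} : n_i(F') \geq n_i(F)\}
	\]
	contains $F$, and is connected by Lemma~\ref{lem:two}(b). Passing from $F$ to $F' \in Z$ adds $n_i(F') - n_i(F) \geq 0$ to each of $e_i, \dots, e_{j-1}$ and fixes the other excesses. Thus $Z \subset Y$, and so $Z \subset C$. By the choice of $F$, the amount added is always zero; that is, $F$ maximizes $n_i$ on $FG_{ij}$.

	This holds for all $i < j$, so by Lemma~\ref{lem:two}(a) the columns of $F$ are orthogonal and have non-increasing norms. They span $\quat^d$, so exactly the first $d$ are nonzero. Finally, $Sf_i = FF^\ast f_i = f_i\|f_i\|^2$, so these $d$ columns form an eigenbasis of $S$ and $\|f_i\|^2 = \lambda_i$ for $i \leq d$. Hence $F \in \E$.
\end{proof}

\subsection{Lowering the Excess}

For a list $\bt = (t_0, \dots, t_N)$ of non-negative numbers, define the compact set
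\[
	Y(\bt) = \{F \in \F_S : 0 \leq e_k(F) \leq t_k \text{ for } 0 \leq k \leq N\}.
\]

\begin{lem}\label{lem:lower}
	Let $0 < k < N$, and let $\bt'$ be obtained from $\bt$ by replacing $t_k$ with a number $t_k'$ such that
	\[
		\frac{t_{k-1} + t_{k+1}}{2} \leq t_k' \leq t_k.
	\]
	If $Y(\bt)$ is non-empty and connected, then so is $Y(\bt')$.
\end{lem}

\begin{proof}
	Let $G = G_{k,k+1}$. We claim that for each $F \in Y(\bt)$, the orbit $\orbit = FG$ meets $Y(\bt')$ in a non-empty connected set. On $\orbit$, every excess other than $e_k$ is constant, and $e_k$ differs from $n_k$ by a constant. So
	\[
		\orbit \cap Y(\bt') = \{F' \in \orbit : 0 \leq e_k(F') \leq t_k'\},
	\]
	which is connected by Lemma~\ref{lem:two}(b). By swapping columns $k$ and $k+1$ of $F$ if necessary, we find a point of $\orbit$ where $n_k \leq n_{k+1}$. Since $r_k \geq r_{k+1}$, at that point
	\[
		2e_k = e_{k-1} + e_{k+1} + (n_k - n_{k+1}) - (r_k - r_{k+1}) \leq t_{k-1} + t_{k+1} \leq 2t_k'.
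	\]
	As $\orbit$ is connected, $e_k(\orbit)$ is an interval. It contains a number at most $t_k'$ and the number $e_k(F) \geq 0$, so it meets $[0,t_k']$. This proves the claim, and in particular $Y(\bt') \neq \emptyset$.

	Now suppose $Y(\bt')$ is the union of disjoint closed sets $A$ and $B$. By the claim, the compact sets $AG$ and $BG$ cover $Y(\bt)$. They are disjoint, because an orbit meeting both $A$ and $B$ would meet $Y(\bt')$ in a disconnected set. So the connected set $Y(\bt)$ misses one of them, say $BG$. Since $B \subset Y(\bt) \cap BG$, the set $B$ is empty.
\end{proof}

\section{Existence}\label{sec:existence}

Suppose first that $\F_S(\br)$ contains a frame. Then \eqref{eq:trace} gives \eqref{eq:total}. The frame also lies in $Y$, so Proposition~\ref{prop:relaxed} gives \eqref{eq:partial}.

Conversely, suppose $\br$ is $\blam$-admissible. Define $\bh = (h_0, \dots, h_N)$ by $h_k = k(N-k)$, and let $\rho = 1 - N^{-2}$. For $0 < k < N$ we have $0 < h_k \leq N^2$, and so
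\[
	\frac{h_{k-1} + h_{k+1}}{2} = h_k - 1 \leq \rho h_k.
\]
Given $c \geq 0$, we can therefore pass from $c\bh$ to $\rho c\bh$ by applying Lemma~\ref{lem:lower} for $k = 1, \dots, N-1$ in turn: when the $k$th bound is lowered, its neighbors are at most $ch_{k-1}$ and $ch_{k+1}$, so their average is at most $\rho c h_k$. Thus if $Y(c\bh)$ is non-empty and connected, so is $Y(\rho c\bh)$.

The excesses are bounded, so we can fix $c$ large enough that $Y(c\bh) = Y$. This set is non-empty and connected by Proposition~\ref{prop:relaxed}. By induction, the sets $Y_m = Y(\rho^m c\bh)$ are all non-empty, compact, and connected. Since $0 \leq \rho < 1$,
\begin{equation}\label{eq:nested}
	Y_1 \supset Y_2 \supset \cdots \qquad \text{and} \qquad \bigcap_{m \geq 1} Y_m = \F_S(\br).
\end{equation}
A decreasing sequence of non-empty compact sets has non-empty intersection. Together with \eqref{eq:reduction}, this proves the first theorem.

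\begin{existence}
	$\frames_{\blam}(\br) \neq \emptyset$ exactly when $\br$ is $\blam$-admissible.
\end{existence}

\section{Connectedness}\label{sec:connectedness}

We may assume $\br$ is $\blam$-admissible, since otherwise the space is empty. Then \eqref{eq:nested} shows that $\F_S(\br)$ is connected. Indeed, if it were not, it would be covered by two disjoint open subsets of $\quat^{d \times N}$, each meeting it. By compactness these would cover some $Y_m$, and so disconnect it.

A connected subset of $\R^n$ defined by polynomial equations is path-connected~\cite[Theorem~2.4.5 and Proposition~2.5.13]{BCR}. The equations $FF^\ast = S$ and $\|f_i\|^2 = r_i$ are polynomial in the real coordinates of $F$, so $\F_S(\br)$ is path-connected. By \eqref{eq:reduction}, $\frames_{\blam}(\br)$ is a continuous image of the path-connected space $\Sp(d) \times \F_S(\br)$. This proves the second theorem.

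\begin{connectedness}
	Every space $\frames_{\blam}(\br)$ is path-connected.
\end{connectedness}

Since $S$ was arbitrary, we have also proved the version for a fixed frame operator, which is deduced by a separate argument in~\cite{NS}.

\begin{cor}\label{cor:operator}
	Let $S \in \quat^{d \times d}$ be Hermitian and positive definite, with spectrum $\blam$. Then $\F_S(\br)$ is path-connected, and it is non-empty exactly when $\br$ is $\blam$-admissible.
\end{cor}

\section{Discussion}

Replacing $\quat$ by $\mathbb{C}$ and $\Sp(m)$ by $\operatorname{U}(m)$ leaves every step intact, so the argument also proves the main theorem of~\cite{NScomplex}. Over $\R$ the unit scalars are disconnected and Lemma~\ref{lem:two}(b) fails: on the circle $x^2 + y^2 = 2$, the equation $x^2 = 1$ cuts out four points.

The quaternionic Schur--Horn theorem of~\cite{NS} is a consequence of our argument. Adding a multiple of the identity makes any prescribed spectrum $\blam$ and diagonal $\br$ positive. If $d = N$, then $\F_S = S^{1/2}\Sp(N)$, so $F \mapsto F^\ast F$ maps $\F_S(\br)$ onto the set of Hermitian matrices with spectrum $\blam$ and diagonal $\br$. By Corollary~\ref{cor:operator}, that set is path-connected, and it is non-empty exactly when $\blam$ majorizes $\br$.

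Another route to an elementary proof would be to carry the eigenstep method of~\cite{CFMPS,CMS} over to $\quat$, an extension suggested in~\cite{NS}. That route needs eigenvalue interlacing, its converse, and a description of all frames with given eigensteps, including when eigenvalues coincide. The proof above never examines the spectrum of a subframe, and it needs no separate cases for repeated eigenvalues or for equality in \eqref{eq:partial}. On the other hand, it does not give a formula for a path between two frames, and it does not recover Mare's theorem for general isoparametric submanifolds.

\end{document}
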